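\documentclass{amsart}
\usepackage{amssymb}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calP{\mathcal{P}}
\def\bw{{\textstyle\bigwedge}}
\let\ve\varepsilon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Universality of Rank 6 Pl\"ucker Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasman, Pedings, Reiszl and Shiota showed that the decomposable elements of
$\bw^pk^n$ are the common zeros of an explicit finite set of rank 6 quadrics,
each a pullback of the equation of $Gr(2,4)$. We give a short, self-contained
proof for the same quadrics over any field. One minimal choice of two index
sets produces a quadric whose value at a given indecomposable element is a
product of two nonzero numbers. The parameter dependent form of the theorem
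follows from the same argument.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Pl\"ucker Relations}
Fix a field $k$ and integers $1\le p\le n$. Put $[r]=\{1,\dots,r\}$, and call
a $p$-element subset of $[n]$ a \textit{$p$-set}. For $\omega\in\bw^pk^n$ and
a $p$-set $I=\{i_1<\cdots<i_p\}$, we write $\omega_I$, $\Pi_I(\omega)$ or
$\Pi_{i_1\dots i_p}(\omega)$ for the coefficient of
$e_{i_1}\wedge\cdots\wedge e_{i_p}$ in $\omega$. The symbol
$\Pi_{i_1\dots i_p}$ is taken to be alternating in its indices.

The \textit{decomposable} elements are the products
$v_1\wedge\cdots\wedge v_p$ of vectors in $k^n$; together they form the
\textit{Grassmann cone}. If the matrix with columns $v_1,\dots,v_p$ has rows
$u_1,\dots,u_n\in k^p$, then
\begin{equation}\label{minor}
\Pi_{i_1\dots i_p}(v_1\wedge\cdots\wedge v_p)=\det(u_{i_1},\dots,u_{i_p}).
\end{equation}
The classical equations of this cone are the Pl\"ucker relations \cite{KL},
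quadrics whose ranks are unbounded as $p$ and $n-p$ grow. For $(p,n)=(2,4)$
there is just one, of rank 6:
\begin{equation}\label{klein}
P=\Pi_{12}\Pi_{34}-\Pi_{13}\Pi_{24}+\Pi_{14}\Pi_{23}.
\end{equation}

\subsection{Grassmann Cone Preserving Maps}
Following \cite{KPRS}, we call a linear map between exterior powers a
\textit{GCP map} if it takes decomposable elements to decomposable elements.
One example is the map $\bw^pL$ induced by a matrix $L$, which in coordinates
reads
\begin{equation}\label{induced}
\Pi_{i_1\dots i_p}\bigl(\bw^pL(\omega)\bigr)=
\sum_{j_1,\dots,j_p\in[n]}L_{i_1j_1}\cdots L_{i_pj_p}\,
\Pi_{j_1\dots j_p}(\omega).
\end{equation}
A second is the duality $\delta\colon\bw^pk^n\to\bw^{n-p}k^n$, given by
$\delta(\omega)_{[n]\setminus I}=\omega_I$.

\subsection{Motivation}
The main theorem of Kasman, Pedings, Reiszl and Shiota
\cite[Theorems 3.4 and 4.1]{KPRS} says that a specific finite set
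$\calP'(p,n)$ of pullbacks of \eqref{klein} by GCP maps cuts out the
Grassmann cone. It has since served as a model for universality theorems on
Pl\"ucker varieties \cite{DE} and isotropic Grassmannians \cite{ST}.
The original proof, which is the only one we know of for the set
$\calP'(p,n)$, reduces by induction on $n$ to a sum of two decomposable
elements. It then invokes a criterion for such a sum to be decomposable, and
analyzes at length the position of two subspaces relative to the coordinate
axes. A version with parameters \cite[Theorem 5.3]{KPRS} is proved separately,
using Schur functions and a second induction.

Two related criteria are well known. An element is decomposable if all its
contractions by $p-2$ covectors are \cite[Theorem 1]{EM}, but this condition
ranges over arbitrary covectors. Also, the ordinary 3-term Pl\"ucker relations
suffice if the nonzero coordinates are already known to index the bases of a
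matroid \cite{AD,BB}. They do not suffice in general, as
$e_1\wedge e_2\wedge e_3+e_4\wedge e_5\wedge e_6$ shows.

We will use none of these results. Instead we compare $\omega$ with the
decomposable element that agrees with it at a nonzero coordinate $\omega_I$
and at the adjacent coordinates, and look at a nearest coordinate $\omega_J$
where the two differ. This device comes from the classical proof that the
Pl\"ucker relations are sufficient \cite[Theorem 1]{KL}, and our way of
pairing the indices of $I$ and $J$ is adapted from the end of the proof of
\cite[Lemma 3.2]{KPRS}. The step we add is to minimize over $I$ as well as
$J$, which makes all the unwanted terms vanish.

\section{The Rank 6 Quadric Attached to Two Index Sets}

We begin by recalling the quadrics of \cite[Definitions 2.1 and 2.3]{KPRS}.

\begin{defn}\label{def:quadrics}
For $0\le m\le p-2$, consider triples
$$
\calA=\{\alpha_1<\cdots<\alpha_4\},\quad
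\calB=\{(\beta_r^{(0)},\beta_r^{(1)})\mid r\in[m]\},\quad
\calC=\{\gamma_1<\cdots<\gamma_{p-m-2}\}
$$
whose entries are distinct elements of $[n]$ satisfying
\begin{equation}\label{order}
\beta_r^{(0)}<\beta_r^{(1)},\qquad
\beta_r^{(\nu)}<\beta_{r+1}^{(\nu)},\qquad
\beta_r^{(0)}<\alpha_1,\qquad
\beta_r^{(1)}<\alpha_3.
\end{equation}
The set $\calP'(p,n)$ consists of the forms
$P'_{\calA,\calB,\calC}=\pi_{12}\pi_{34}-\pi_{13}\pi_{24}+\pi_{14}\pi_{23}$
attached to these triples, where
$$
\pi_{ab}=\sum_{\nu\in\{0,1\}^m}
\Pi_{\alpha_a\alpha_b\beta_1^{(\nu_1)}\dots\beta_m^{(\nu_m)}
\gamma_1\dots\gamma_{p-m-2}}.
$$
\end{defn}

The six linear forms $\pi_{ab}$, $a<b$, involve disjoint nonempty sets of
coordinates, so each of these quadrics has rank 6. Those with
$\calB=\emptyset$ are the ordinary 3-term relations, and
$\calP'(2,4)=\{P\}$.

\begin{lemma}\label{lem:vanish}
Every element of $\calP'(p,n)$ vanishes on the Grassmann cone.
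\end{lemma}

\begin{proof}
By \eqref{minor}, at a decomposable element we have
$\pi_{ab}=\det(u_{\alpha_a},u_{\alpha_b},w_1,\dots,w_{p-2})$, where the $w$'s
are the vectors $u_{\beta_r^{(0)}}+u_{\beta_r^{(1)}}$ and $u_{\gamma_s}$.
If the $w$'s are dependent, all $\pi_{ab}$ are zero. Otherwise
$\det(\,\cdot\,,\,\cdot\,,w_1,\dots,w_{p-2})$ is an alternating form on the
plane $k^p/\langle w_1,\dots,w_{p-2}\rangle$. Hence
$\pi_{ab}=y_az_b-y_bz_a$ for some scalars $y_a,z_a$, and expanding gives
$\pi_{12}\pi_{34}-\pi_{13}\pi_{24}+\pi_{14}\pi_{23}=0$.
\end{proof}

The \textit{distance} between two $p$-sets is $d(I,J)=|J\setminus I|$. It is
half the size of their symmetric difference, so it is a metric. Suppose that
$d=d(I,J)\ge2$, and write
$$
I\setminus J=\{i_1<\cdots<i_d\},\qquad J\setminus I=\{j_1<\cdots<j_d\}.
$$
For $S\subset[d-2]$, let $I_S$ be obtained from $I$ by replacing $i_r$ with
$j_r$ for every $r\in S$. Thus $I_\emptyset=I$, and
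\begin{equation}\label{dist}
d(I_S,I)=|S|\le d-2,\qquad d(I_S,J)=d-|S|.
\end{equation}

\begin{lemma}\label{lem:Q}
If $d=d(I,J)\ge2$, then $\calP'(p,n)$ contains an element, with
$|\calB|=d-2$, of the form
$$
Q_{I,J}=\Pi_J\sum_{S\subset[d-2]}\pm\Pi_{I_S}
+\bigl(\text{a polynomial in the $\Pi_K$ with $d(I,K)<d$}\bigr).
$$
\end{lemma}

\begin{proof}
Take $Q_{I,J}=P'_{\calA,\calB,\calC}$ with
$\calA=\{i_{d-1},i_d,j_{d-1},j_d\}$, $\calC=I\cap J$ and
$$
\beta_r^{(0)}=\min\{i_r,j_r\},\qquad\beta_r^{(1)}=\max\{i_r,j_r\}
\qquad(r\in[d-2]).
$$
Condition \eqref{order} holds because these minima and maxima increase
strictly with $r\in[d]$, while $\alpha_1=\min\{i_{d-1},j_{d-1}\}$ and
$\alpha_3\ge\max\{i_{d-1},j_{d-1}\}$.

Every $\Pi_K$ occurring in $Q_{I,J}$ has $I\cap J\subset K\subset I\cup J$,
so $d(I,K)<d$ unless $K=J$. The coordinate $\Pi_J$ occurs just once, in the
form $\pi_{ab}$ belonging to the pair $\{j_{d-1},j_d\}\subset\calA$. That form
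is multiplied by the one belonging to the complementary pair
$\{i_{d-1},i_d\}$, which is $\sum_S\pm\Pi_{I_S}$.
\end{proof}

\section{Decomposability and the Elements of $\calP'(p,n)$}

The only other ingredient is the usual affine chart of the Grassmannian.

\begin{lemma}\label{lem:chart}
If $\omega_I\ne0$, there is exactly one decomposable element $\eta^I$ such
that $\eta^I_K=\omega_K$ for all $K$ with $d(I,K)\le1$.
\end{lemma}

\begin{proof}
By column operations, the decomposable elements with nonzero $I$-coordinate
are the products $c\,v_1\wedge\cdots\wedge v_p$ where $c\ne0$ and the rows of
$M=(v_1\ \cdots\ v_p)$ indexed by $I$ form the identity matrix. By
\eqref{minor}, such a product has $I$-coordinate $c$, and replacing the $r$th
index of $I$ by $j\notin I$ gives the coordinate $cM_{jr}$. The required
equalities therefore hold for exactly one choice of $c$ and of the entries
$M_{jr}$, $j\notin I$.
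\end{proof}

We can now prove \cite[Theorem 4.1]{KPRS}. The last sentence of the statement
is a case of the matroid criterion mentioned above. It comes out of the same
proof and will be used in Section~\ref{sec:param}.

\begin{theorem}\label{thm:main}
An element $\omega\in\bw^pk^n$ is decomposable if and only if it is a common
zero of $\calP'(p,n)$. If $\omega_K\ne0$ for every $p$-set $K$, it is enough
to test the elements with $\calB=\emptyset$.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:vanish}. For the other, let $\omega$ be
indecomposable. Then $\omega$ is nonzero and differs from each $\eta^I$, so
there are pairs $(I,J)$ with
$$
\omega_I\ne0\quad\text{and}\quad\omega_J\ne\eta^I_J.
$$
Among all of them choose one with $d=d(I,J)$ smallest. Then $d\ge2$, and
\begin{equation}\label{minimal}
\text{if $\omega_K\ne0$, then $\eta^K_L=\omega_L$ for all $L$ with
$d(K,L)<d$.}
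\end{equation}

We claim that $\omega_{I_S}=0$ for every nonempty $S\subset[d-2]$. Suppose
not, and put $K=I_S$. By \eqref{dist}, each $L$ with $d(I,L)\le1$ has
$d(K,L)<d$. So $\eta^K$ agrees with $\omega$ at all these $L$, and
$\eta^K=\eta^I$ by the uniqueness in Lemma~\ref{lem:chart}. But also
$d(K,J)<d$, so $\omega_J=\eta^K_J=\eta^I_J$, a contradiction.

Now evaluate the quadric of Lemma~\ref{lem:Q} at $\omega$ and at $\eta^I$.
It vanishes at $\eta^I$, and by \eqref{minimal} every coordinate in it except
$\Pi_J$ has the same value at both points. Hence
\begin{equation}\label{value}
Q_{I,J}(\omega)=(\omega_J-\eta^I_J)\sum_{S\subset[d-2]}\pm\omega_{I_S}
=\pm(\omega_J-\eta^I_J)\,\omega_I\ne0.
\end{equation}
If no coordinate of $\omega$ is zero, the claim forces $d=2$, so that
$Q_{I,J}$ has $\calB=\emptyset$.
\end{proof}

\section{Formulation in Terms of GCP Maps}

To recover the form of the result given in \cite[Theorem 3.4]{KPRS}, we need
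only keep track of signs in the maps defined there.

\begin{defn}\label{def:G}
For a triple as in Definition~\ref{def:quadrics}, let
$T=\calA\cup\{\beta_1^{(1)},\dots,\beta_m^{(1)}\}\cup\calC$, and let
$\tau\colon T\to[p+2]$ be the increasing bijection. Define
$X\colon k^n\to k^{p+2}$ and $Z\colon k^{p+2}\to k^4$ by
$$
Xe_t=e_{\tau(t)}\ \ (t\in T),\qquad
Xe_{\beta_r^{(0)}}=e_{\tau(\beta_r^{(1)})},\qquad
Ze_{\tau(\alpha_a)}=e_a,
$$
with all other basis vectors sent to zero. Put
$G_{\calA,\calB,\calC}=\bw^2Z\circ\delta\circ\bw^pX$.
\end{defn}

\begin{theorem}\label{thm:GCP}
An element $\omega\in\bw^pk^n$ is decomposable if and only if all of its
images $G_{\calA,\calB,\calC}(\omega)\in\bw^2k^4$ are decomposable.
\end{theorem}

\begin{proof}
Let $\lambda$ be the sequence
$(\beta_1^{(1)},\dots,\beta_m^{(1)},\gamma_1,\dots,\gamma_{p-m-2})$, and let
$a<b$. By \eqref{induced}, the coordinate of $\bw^pX(\omega)$ indexed by the
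image under $\tau$ of $(\alpha_a,\alpha_b,\lambda)$ is $\pi_{ab}(\omega)$.
Sorting this sequence introduces the sign $\sigma\ve_a\ve_b$, where $\sigma$
is the sign of sorting $\lambda$, and $\ve_a$ is $-1$ raised to the number of
entries of $\lambda$ below $\alpha_a$. Thus the coordinate of
$G_{\calA,\calB,\calC}(\omega)$ at $[4]\setminus\{a,b\}$ is
$\sigma\ve_a\ve_b\pi_{ab}(\omega)$, and
$$
P\circ G_{\calA,\calB,\calC}=\ve_1\ve_2\ve_3\ve_4\,P'_{\calA,\calB,\calC}.
$$
Now apply Theorem~\ref{thm:main} in $\bw^pk^n$ and in $\bw^2k^4$.
\end{proof}

\section{A Single Equation with Parameters}\label{sec:param}

In this section $p\ge2$. We deduce \cite[Theorem 5.3]{KPRS} by observing that
a generic Vandermonde matrix makes every coordinate of a nonzero element
nonzero.

\begin{defn}
Over the field of rational functions $F=k(x_1,\dots,x_{p+2})$, let
$X=(x_i^{j-1})\colon F^n\to F^{p+2}$, and let $Z\colon F^{p+2}\to F^4$ be the
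projection to the first four coordinates. Put
$G=\bw^2Z\circ\delta\circ\bw^pX$ and $H=P\circ G$.
\end{defn}

\begin{theorem}\label{thm:param}
For $\omega\in\bw^pk^n$, each of these statements implies the others:
\begin{enumerate}
\item $\omega$ is decomposable over $k$;
\item $\bw^pX(\omega)$ is decomposable over $F$;
\item $G(\omega)$ is decomposable over $F$;
\item $H(\omega)$ is the zero polynomial.
\end{enumerate}
\end{theorem}

\begin{proof}
Let
$$
f(y_1,\dots,y_p)=\sum_{j_1,\dots,j_p\in[n]}
\Pi_{j_1\dots j_p}(\omega)\,y_1^{j_1-1}\cdots y_p^{j_p-1}.
$$
By \eqref{induced}, the coordinates of $\bw^pX(\omega)$ are the polynomials
$f(x_{i_1},\dots,x_{i_p})$. Writing $f_{ab}=f(x_a,x_b,x_5,\dots,x_{p+2})$, we
obtain
\begin{equation}\label{H}
H(\omega)=f_{12}f_{34}-f_{13}f_{24}+f_{14}f_{23}
=P'_{[4],\emptyset,\{5,\dots,p+2\}}\bigl(\bw^pX(\omega)\bigr).
\end{equation}
Clearly 1 implies 2, and 2 implies 4 by \eqref{H} and
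Lemma~\ref{lem:vanish}. Statements 3 and 4 are equivalent by
Theorem~\ref{thm:main} for $\bw^2F^4$.

To see that 4 implies 1, we may assume $\omega\ne0$, so that $f\ne0$. Over
$E=k(t_1,\dots,t_n)$, let $V$ be the invertible $n\times n$ matrix
$(t_i^{j-1})$, and put $\tilde\omega=\bw^pV(\omega)$. Its coordinates
$f(t_{i_1},\dots,t_{i_p})$, $i_1<\cdots<i_p$, are all nonzero. Substituting
$t_{\alpha_1},\dots,t_{\alpha_4},t_{\gamma_1},\dots,t_{\gamma_{p-2}}$ for
$x_1,\dots,x_{p+2}$ in \eqref{H} shows that every
$P'_{\calA,\emptyset,\calC}$ vanishes at $\tilde\omega$. By the last sentence
of Theorem~\ref{thm:main}, $\tilde\omega$ is decomposable over $E$, and hence
so is $\omega=\bw^p(V^{-1})(\tilde\omega)$. Therefore $\omega$ is a common
zero of $\calP'(p,n)$, and by Theorem~\ref{thm:main} it is decomposable
over~$k$.
\end{proof}

\section{Concluding Remarks}

All three theorems of \cite{KPRS} have thus been obtained from the single
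evaluation \eqref{value}, with no restriction on the field. The argument has
two further consequences.

1.~Every element of $\calP'(p,n)$ is some $Q_{I,J}$: take
$$
I=\{\beta_1^{(0)},\dots,\beta_m^{(0)},\alpha_1,\alpha_2\}\cup\calC,\qquad
J=\{\beta_1^{(1)},\dots,\beta_m^{(1)},\alpha_3,\alpha_4\}\cup\calC.
$$
So the inequalities \eqref{order} describe exactly the triples that arise from
two $p$-sets at distance at least 2.

2.~Although \cite{KPRS} treats only the set-theoretic question, the same proof
shows that $\calP'(p,n)$ defines $Gr(p,n)$ as a closed subscheme of projective
space over $\mathbb Z$. Indeed, let $R$ be a commutative local ring, and let
$\omega\in\bw^pR^n$ have a coordinate which is a unit.
Lemmas~\ref{lem:vanish} (with $k=\mathbb Q$) and \ref{lem:Q} are identities of
integer polynomials, so they hold over $R$. Lemma~\ref{lem:chart} holds with
``nonzero'' read as ``a unit''. If $\omega$ is indecomposable, minimize
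$d(I,J)$ over the pairs with $\omega_I$ a unit and $\omega_J\ne\eta^I_J$. The
claim in the proof of Theorem~\ref{thm:main} now says that $\omega_{I_S}$ is a
nonunit for $S\ne\emptyset$. The sum in \eqref{value} is then a unit, and
again $Q_{I,J}(\omega)\ne0$. Thus the zero scheme of $\calP'(p,n)$ and the
Grassmannian have the same points in every local ring, and so they coincide.
This concerns the projective scheme only: in general $\calP'(p,n)$ does not
span the Pl\"ucker relations \cite[Section 2]{KPRS}, so it does not generate
the homogeneous ideal.

\end{document}
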